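\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{WHEN DO THE EQUATIONS OF MOTION DETERMINE THE CANONICAL COMMUTATION RELATIONS?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1950 E.P.Wigner asked whether Newton's equations, generated by the usual Hamiltonian, force the canonical commutation relations. Answers have been available for special potentials only. We treat an arbitrary real-analytic potential in any number of degrees of freedom, with commuting coordinates whose joint spectrum is absolutely continuous. We prove that the canonical relations follow from the equations of motion if and only if the potential has no mirror symmetry and configuration space is not covered by proper affine subspaces tangent to the force. Whenever the second condition holds, we also find all the alternative commutation relations, and they are of Dunkl type. In contrast with hydrogen, the canonical relations turn out to be forced for every atom with three or more electrons, and also for two electrons if the matrix of commutators is non-degenerate.
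\end{abstract}

\tableofcontents

\section{Introduction and Motivations}

\subsection{Introductory Considerations}

E.P.Wigner's question \cite{Wig} can be put as follows. Take $H=P^{2}/2+V(Q)$ and require that the Heisenberg equations generated by $H$ be Newton's equations. Must then $[Q,P]=i\hbar$? Wigner found that the answer depends on $V$, and that it is negative for the free particle and the oscillator. Positive answers for particular power laws on the line go back to him and to C.R.Putnam \cite{Pu}. L.M.Yang \cite{Ya} expressed the non-canonical solutions through the parity operator.

A first line of later work has concentrated on quadratic Hamiltonians, where the problem is one of representations of Lie superalgebras \cite{Pa,RV}. A second line starts from the operators that C.F.Dunkl \cite{Du} attached to finite reflection groups. Closest to our setting is the paper of H.De Bie, R.Oste and J.Van der Jeugt \cite{DOV}. They study Wigner's conditions for the isotropic oscillator, with commuting coordinates and commuting momenta, and their main examples are the canonical and the Dunkl operators. Recent work on non-quadratic potentials \cite{Ju,JH} takes an even potential and a momentum of Yang's type as its starting point.

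A third line allows the Hamiltonian to change as well, and links the question to the inverse problem of the calculus of variations \cite{He,MMSZ,St}. It has been reviewed and developed by E.Ercolessi, G.Marmo and G.Morandi \cite{EMM}, who construct alternative Hermitian structures, operator products and linear structures for a given quantum dynamics.

These works provide families of alternative descriptions, and complete answers for special Hamiltonians. To our knowledge none of them decides Wigner's question for a general force, or proves that a list of solutions for such a force is complete. Both things are done here. We keep the form of the Hamiltonian, as Wigner did, and in the spirit of Ref.\cite{EMM} we do not prescribe the Hilbert space. The only commutation relation we assume is that of Feynman's argument \cite{Dy}, namely that the coordinates commute. The results are:

\begin{itemize}
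\item For an analytic potential there are exactly two obstructions to uniqueness: a mirror symmetry, and a covering of configuration space by invariant flats (Theorem \ref{th:unique}).
\item When the second obstruction is absent, every solution obeys relations of Dunkl type (Theorem \ref{th:class}). The reflection operators and their group law are derived from the equations of motion.
\end{itemize}

That reflections govern deformations of the canonical relations has an algebraic precedent in the work of P.Etingof and V.Ginzburg \cite{EG}, where the group and the form of the relations are given in advance. Our main new tool is Proposition \ref{pr:closure}, which produces infinitely many linear constraints on the commutators out of the force alone.

Sect.\ref{s:two} describes the two sources of non-uniqueness. Sect.\ref{s:unique} shows that there are no others, and Sect.\ref{s:class} gives the classification. Examples follow in Sect.\ref{s:ex}. Two technical points are proved in the Appendices.

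\subsection{Wigner's Problem for a General Potential}

We set $\hbar=1$ and absorb the masses into the coordinates. Let $Z\subset\R^{n}$ be a locally finite union, possibly empty, of affine subspaces of codimension at least two. The potential $V$ will be real-analytic on $\Omega=\R^{n}\setminus Z$, with no analytic continuation to any point of $Z$. Coulomb singularities are therefore allowed. The force is $F=-\nabla V$. We denote by $\cF$ the complex algebra of functions on $\Omega$ generated by the polynomials, by $C_{c}^{\infty}(\R^{n})$, and by $V$ and all its partial derivatives.

\begin{definition}
A Wigner system for $V$ consists of a Hilbert space $\cH\neq0$, a dense subspace $\cD$ and operators $Q_{j},P_{j}$, $j=1,\dots,n$, such that:
\begin{enumerate}
\item The $Q_{j}$ are self-adjoint and have a joint spectral measure $E$, with $E(Z)=0$. For $f\in\cF$, the operator $f(Q)$ is defined on $\cD$ and preserves it.
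\item The $P_{j}$ are symmetric operators from $\cD$ to $\cD$.
\item With $T=\frac12\sum_{k}P_{k}^{2}$ and $H=T+V(Q)$, one has on $\cD$:
\begin{equation}
i[H,Q_{j}]=P_{j},\qquad i[H,P_{j}]=F_{j}(Q).\label{eom}
\end{equation}
\end{enumerate}
The system is absolutely continuous if $E$ vanishes on Lebesgue null sets. It is canonical if $[Q_{j},P_{k}]=i\delta_{jk}$ and $[P_{j},P_{k}]=0$ on $\cD$.
\end{definition}

We assume neither that the commutators are bounded, nor that the system is irreducible, nor anything about the spectrum of $H$. Braces will denote anticommutators, and we will write:
\begin{equation}
[Q_{j},P_{k}]=iG_{jk},\qquad G_{jk}=\delta_{jk}+B_{jk}.\label{GB}
\end{equation}

\section{Two Sources of Alternative Commutation Relations}\label{s:two}

\subsection{Mirrors and Dunkl Operators}\label{s:dunkl}

Write an affine hyperplane $\alpha$ as the zero set of $\ell_{\alpha}(x)=u_{\alpha}\cdot x-d_{\alpha}$, with $|u_{\alpha}|=1$. Let $\sigma_{\alpha}x=x-2\ell_{\alpha}(x)u_{\alpha}$ be the reflection in $\alpha$, and $s_{\alpha}$ its linear part. We call $\alpha$ a \textit{mirror} of $V$ if $V\circ\sigma_{\alpha}=V$ on $\Omega\cap\sigma_{\alpha}\Omega$. As $V$ cannot be continued, a mirror preserves $\Omega$. The set of mirrors will be denoted by $\cM$, and the group generated by their reflections by $W$.

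Let $W'\subset W$ be a finite subgroup generated by reflections, $\cM'$ the set of its mirrors, and $\alpha\mapsto\nu_{\alpha}>0$ a $W'$-invariant function on $\cM'$. Take $\cH=L^{2}(\R^{n},\prod_{\alpha\in\cM'}|\ell_{\alpha}|^{2\nu_{\alpha}}dx)$, $\cD=C_{c}^{\infty}(\Omega)$, $Q_{j}=x_{j}$, $R_{\alpha}\psi=\psi\circ\sigma_{\alpha}$ and:
\begin{equation}
iP_{k}=\partial_{k}+\sum_{\alpha\in\cM'}\frac{\nu_{\alpha}u_{\alpha k}}{\ell_{\alpha}}(1-R_{\alpha}).
\end{equation}
It is known \cite{Du,Ro} that these $P_{k}$ preserve smoothness, are symmetric, commute, and satisfy $R_{\alpha}(a\cdot P)=(s_{\alpha}a\cdot P)R_{\alpha}$ for $a\in\R^{n}$. Directly from the definition:
\begin{equation}
[Q_{j},P_{k}]=i\Big(\delta_{jk}+2\sum_{\alpha\in\cM'}\nu_{\alpha}u_{\alpha j}u_{\alpha k}R_{\alpha}\Big).\label{dunkl}
\end{equation}
As $R_{\alpha}$ anticommutes with $u_{\alpha}\cdot P$, we get $i[T,Q_{j}]=\frac12\sum_{k}\{P_{k},G_{jk}\}=P_{j}$. As $R_{\alpha}$ commutes with $V$, we get $i[V,P_{j}]=F_{j}$. This is the known construction, and it shows that \textit{a single mirror suffices to produce an absolutely continuous, non-canonical Wigner system}.

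\subsection{A Digression on: Elementary Differentials and Invariant Flats}\label{s:flats}

An affine subspace (a \textit{flat}) $L$ through $x\in\Omega$ will be called \textit{invariant at} $x$ if $F$ is parallel to $L$ at all points of $L$ near $x$. Classically, a particle launched along $L$ stays in it. Let $\Sigma$ be the set of points at which some proper flat is invariant. We call $V$ \textit{ruled} if $\Sigma=\Omega$. For example, central potentials are ruled when $n\geq2$.

For vector fields $X,Y$ write $\nabla_{X}Y=(X\cdot\nabla)Y$. Let $\cE$ be the smallest real vector space of vector fields that contains $F$ and is closed under this product. It is spanned by the ``elementary differentials'' of numerical analysis, whose good behaviour under affine maps is well known \cite{MMMV}. Their components belong to $\cF$. From:
\begin{align}
D^{m+1}F(X_{0},\dots,X_{m})={}&\nabla_{X_{0}}\big(D^{m}F(X_{1},\dots,X_{m})\big)\nonumber\\
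&-\sum_{r=1}^{m}D^{m}F(X_{1},\dots,\nabla_{X_{0}}X_{r},\dots,X_{m})
\end{align}
we obtain by induction:
\begin{equation}
X_{1},\dots,X_{m}\in\cE\ \Longrightarrow\ D^{m}F(X_{1},\dots,X_{m})\in\cE.\label{trees}
\end{equation}

Define $\cT_{x}=\{X(x):X\in\cE\}$ and $L_{x}=x+\cT_{x}$. By (\ref{trees}) and Taylor's series, $F(x+v)\in\cT_{x}$ for small $v\in\cT_{x}$. Conversely, if $L$ is invariant at $x$, every $X\in\cE$ is parallel to $L$ at the points of $L$ near $x$. Hence $L_{x}$ is the smallest flat invariant at $x$.

It follows that $\Sigma$ is the common zero set of the analytic functions $\det(X_{1},\dots,X_{n})$, $X_{r}\in\cE$. So $\Sigma$ is closed in $\Omega$, and it is a null set unless $V$ is ruled. For a mirror $\alpha$, every $X\in\cE$ satisfies $X\circ\sigma_{\alpha}=s_{\alpha}X$. Therefore $\Sigma$ is $W$-invariant and contains $\alpha\cap\Omega$.

Let now $x\neq y$ be points of $\Omega$, let $\sigma$ be the reflection that exchanges them, with linear part $s$, and suppose that:
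\begin{equation}
X(y)=sX(x)\qquad\forall X\in\cE.\label{match}
\end{equation}
Then $\cT_{y}=s\cT_{x}$, and (\ref{trees}) gives $D^{m}F(y)(sv,\dots,sv)=sD^{m}F(x)(v,\dots,v)$ for $v\in\cT_{x}$. Summing Taylor's series, $F\circ\sigma=sF$ on $L_{x}$ near $x$. If $x\notin\Sigma$, this holds on an open set, hence on the connected set $\Omega\cap\sigma\Omega$. Then $V\circ\sigma-V$ is a constant, which is odd under $\sigma$ and so vanishes. We have proved:

\begin{proposition}\label{pr:match}
Eq.(\ref{match}) implies that $L_{y}=\sigma L_{x}$ and that $F\circ\sigma=sF$ on $L_{x}$ near $x$. If moreover $x\notin\Sigma$, then $\sigma$ is the reflection in a mirror of $V$. $\blacksquare$
\end{proposition}

\subsection{Ruled Potentials}\label{s:ruled}

Let $V$ be ruled, so that $r=\max_{x}\dim\cT_{x}<n$. On some ball $U$ with closure in $\Omega$, the spaces $\cT_{x}$ have an analytic orthonormal frame $e_{1}(x),\dots,e_{r}(x)$. Let $U'$ be a small ball around $0\in\R^{r}$. On $\cH=L^{2}(U\times U')$, with $\cD=C_{c}^{\infty}(U\times U')$, define:
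\begin{equation}
Q=x+\sum_{a}t_{a}e_{a}(x),\qquad P=-i\sum_{a}e_{a}(x)\frac{\partial}{\partial t_{a}}.
\end{equation}
Then $T=-\frac12\sum_{a}\partial^{2}/\partial t_{a}^{2}$, and the first of Eqs.(\ref{eom}) holds. Moreover $i[H,P]$ is the orthogonal projection of $F(Q)$ on $\cT_{x}$. This equals $F(Q)$, by invariance of $L_{x}$ and analyticity in $t$.

The analytic map $(x,t)\mapsto Q$ is a submersion at $t=0$, hence almost everywhere, so the system is absolutely continuous. The matrix $G$ is the projection on $\cT_{x}$, of rank $r<n$. Therefore \textit{every ruled potential has an absolutely continuous, non-canonical Wigner system}. When $Z=\emptyset$ one may take $U'=\R^{r}$.

\section{From the Force to the Commutators}\label{s:unique}

\subsection{Some Preliminaries}

Consider now any Wigner system. Applying $i[H,\cdot\,]$ once and then twice to $[Q_{j},Q_{k}]=0$ we find:
\begin{equation}
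B_{jk}=B_{kj},\qquad[P_{j},P_{k}]=0.\label{sym}
\end{equation}
Eqs.(\ref{eom}) reduce then to $i[T,Q_{j}]=P_{j}$ and $i[V(Q),P_{j}]=F_{j}(Q)$.

We call an $n$-tuple of operators $Y_{k}$ \textit{admissible} if, for all $j,k,l$:
\begin{align}
\sum_{m}\{Y_{m},B_{jm}\}&=0,\label{ad1}\\
[Y_{l},B_{jk}]&=[Y_{k},B_{jl}].\label{ad2}
\end{align}
A vector field $X$ with components in $\cF$ is admissible if $X(Q)$ is.

For $Y=P$, Eq.(\ref{ad1}) is a rewriting of $i[T,Q_{j}]=P_{j}$. Eq.(\ref{ad2}) holds for $Y=P$ and for $Y=Q$, by (\ref{sym}) and the Jacobi identity (for the oscillator this is in Ref.\cite{DOV}). So $P$ is admissible. Commuting $i[V(Q),P_{k}]=F_{k}(Q)$ with $Q_{j}$ shows that $V(Q)$ commutes with $B_{jk}$. Applying $i[V(Q),\cdot\,]$ to the two conditions on $P$, we conclude that \textit{the force is admissible}.

\subsection{Generating Admissible Vector Fields}

Let $X,Y$ be admissible vector fields, and write $X_{k}$ for $X_{k}(Q)$, and so on. Define:
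\begin{equation}
S=\frac12\sum_{l}\{P_{l},X_{l}\},\qquad A_{lk}=[P_{l},X_{k}]-[P_{k},X_{l}].
\end{equation}
The two conditions on $X$ give, respectively:
\begin{equation}
i[S,Q_{j}]=X_{j},\qquad i[A_{lk},Q_{j}]=[B_{jl},X_{k}]-[B_{jk},X_{l}]=0.
\end{equation}
By property (K3) of App.\ref{a:ker}, it follows that:
\begin{equation}
i[S,Y_{k}]=(\nabla_{X}Y)_{k},\qquad[A_{lk},Y_{m}]=0.\label{SA}
\end{equation}
We compute next:
\begin{align}
2[S,B_{jk}]&=\sum_{l}\big(\{P_{l},[X_{l},B_{jk}]\}+\{X_{l},[P_{l},B_{jk}]\}\big)\nonumber\\
&=\sum_{l}\big(\{P_{l},[X_{k},B_{jl}]\}+\{X_{l},[P_{k},B_{jl}]\}\big)=\sum_{l}\{A_{lk},B_{jl}\}.
\end{align}
The second equality uses (\ref{ad2}). The third follows by commuting $X_{k}$ with $\sum_{l}\{P_{l},B_{jl}\}=0$, and $P_{k}$ with $\sum_{l}\{X_{l},B_{jl}\}=0$. As $B$ is symmetric, we may exchange $j$ and $k$:
\begin{equation}
2[S,B_{jk}]=\sum_{m}\{A_{mj},B_{mk}\}.\label{key}
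\end{equation}
In this form $S$ acts only on the first index of $B$, which is a spectator in (\ref{ad1}) and (\ref{ad2}).

Apply now $i[S,\cdot\,]$ to the two conditions on $Y$, and set $Y'=\nabla_{X}Y$. By (\ref{SA}) and (\ref{key}):
\begin{align}
\sum_{k}\{Y'_{k},B_{jk}\}&=-\frac i2\sum_{m}\Big\{A_{mj},\sum_{k}\{Y_{k},B_{mk}\}\Big\}=0,\\
[Y'_{l},B_{jk}]-[Y'_{k},B_{jl}]&=-\frac i2\sum_{m}\big\{A_{mj},[Y_{l},B_{mk}]-[Y_{k},B_{ml}]\big\}=0.
\end{align}
Since $F$ is admissible, we obtain:

\begin{proposition}\label{pr:closure}
If $X$ and $Y$ are admissible, so is $\nabla_{X}Y$. In particular, in any Wigner system every $X\in\cE$ is admissible. $\blacksquare$
\end{proposition}

\subsection{The Uniqueness Theorem}

For fixed $\phi,\psi\in\cD$, let $b_{jk}(x,y)$ be the distribution kernel of $B_{jk}$ on $\Omega\times\Omega$ (see App.\ref{a:ker}). For $X\in\cE$, Proposition \ref{pr:closure} reads:
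\begin{align}
\sum_{k}\big(X_{k}(x)+X_{k}(y)\big)b_{jk}&=0,\label{k1}\\
\big(X_{l}(x)-X_{l}(y)\big)b_{jk}&=\big(X_{k}(x)-X_{k}(y)\big)b_{jl}.\label{k2}
\end{align}

If $x_{0}\notin\Sigma$, choose $n$ fields in $\cE$ that are independent at $x_{0}$. Near $(x_{0},x_{0})$ the corresponding equations (\ref{k1}) have an invertible matrix of coefficients, so $b_{jk}=0$ there.

Off the diagonal, put $u=(x-y)/|x-y|$ and $b=\sum_{l}b_{ll}$. Eq.(\ref{ad2}) for $Y=Q$ gives $u_{l}b_{jk}=u_{k}b_{jl}$. Using this twice, together with symmetry:
\begin{equation}
b_{jk}=u_{k}\sum_{l}u_{l}b_{jl}=u_{j}u_{k}\,b.\label{rank1}
\end{equation}
Eq.(\ref{k1}) says then that $b$ is annihilated by the component of $X(x)+X(y)$ along $u$. Eq.(\ref{k2}) says the same of the components of $X(x)-X(y)$ orthogonal to $u$. With $s_{xy}=1-2uu^{t}$, the two statements combine into:
\begin{equation}
\Phi_{X}\,b=0,\qquad\Phi_{X}(x,y)=X(y)-s_{xy}X(x).\label{Phi}
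\end{equation}
Hence $\Phi_{X}$ vanishes on the support of $b$, and we have:

\begin{proposition}\label{pr:supp}
Let $(x,y)$ belong to the support of a kernel of some $B_{jk}$. Then either $x=y\in\Sigma$, or $x\neq y$ and Eq.(\ref{match}) holds. $\blacksquare$
\end{proposition}

If $V$ has no mirror, Propositions \ref{pr:match} and \ref{pr:supp} show that all these kernels vanish for $x\notin\Sigma$. If also $E(\Sigma)=0$, property (K2) gives $B_{jk}=0$. When $V$ is not ruled, $E(\Sigma)=0$ holds for every absolutely continuous system. Together with Eq.(\ref{sym}) and the constructions of Sects.\ref{s:dunkl} and \ref{s:ruled}, this proves our first main result.

\begin{theorem}\label{th:unique}
If $V$ has no mirror, every Wigner system with $E(\Sigma)=0$ is canonical. All the absolutely continuous Wigner systems for $V$ are canonical if and only if $V$ has no mirror and is not ruled. $\blacksquare$
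\end{theorem}

\begin{remark}
Some condition on $E$ is needed. If $F(x_{0})=0$, then $Q=x_{0}$, $P=0$ is a Wigner system on $\cH=\mathbb{C}$.
\end{remark}

\begin{remark}
Suppose that the momenta of a canonical system are essentially self-adjoint, with strongly commuting closures. Apply (K3) to $A=P_{k}$ and $f=\chi(x/\rho)e^{ia\cdot x}$, with $\chi$ a cutoff, and let $\rho\to\infty$. This gives $e^{-ia\cdot Q}\overline{P}_{k}e^{ia\cdot Q}=\overline{P}_{k}+a_{k}$, hence a Weyl system. By von Neumann's theorem it is a multiple of the Schr\"odinger representation.
\end{remark}

\subsection{Local Commutators}

We call a system \textit{non-degenerate} if the matrix $G$ is injective on $\cD^{n}$. The systems of Sect.\ref{s:ruled} are degenerate, and the following argument excludes other possibilities for some ruled potentials.

Let $U\subset\Omega$ be open with $E(U)=1$, and suppose that on $U\times U$ the kernels of the $B_{jk}$ are carried by the diagonal. By (\ref{GB}), so are those of the $P_{k}$. Fix $a\in\R^{n}$ and $\psi\in\cD$ with compact spectral support in $U$, and let $\chi\in C_{c}^{\infty}(U)$ equal one near that support. Put $\psi_{t}=e^{ita\cdot Q}\psi\in\cD$ and $v_{k}(t)=e^{-ita\cdot Q}P_{k}\psi_{t}$.

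For $\phi\in\cD$, the number $\langle\phi,v_{k}(t)\rangle$ is the value of a kernel of $P_{k}$ on $\chi(x)\chi(y)e^{ita\cdot(y-x)}$. It is therefore a polynomial in $t$. By the closed graph theorem, $f\mapsto P_{k}f(Q)\psi$ is continuous on the smooth functions supported in $\operatorname{supp}\chi$, so $\|v_{k}(t)\|$ is polynomially bounded. The degrees are thus bounded uniformly in $\phi$, and $v_{k}$ is an $\cH$-valued polynomial. Let $m$ be the largest degree of the $v_{k}$. Now:
\begin{equation}
\frac{d}{dt}\,\frac12\sum_{k}\|v_{k}(t)\|^{2}=\frac{d}{dt}\langle\psi_{t},T\psi_{t}\rangle=\langle\psi_{t},i[T,a\cdot Q]\psi_{t}\rangle=\langle\psi,a\cdot v(t)\rangle.
\end{equation}
Comparing degrees, $2m-1\leq m$, so $v_{k}''(0)=0$. Polarizing in $a$ and using (K2), we find that the $G_{jk}$ commute with the $Q_{l}$.

Commute now $Q_{r}$ with the admissibility conditions on $P$:
\begin{equation}
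\sum_{k}\{G_{rk},B_{jk}\}=0,\qquad[G_{rl},G_{jk}]=[G_{rk},G_{jl}].
\end{equation}
By the second relation $[G_{rl},G_{jk}]$ is symmetric in all four indices. It is also odd under the exchange of the two pairs, so it vanishes. The first relation becomes $G(G-1)=0$, and we conclude:

\begin{proposition}\label{pr:local}
Let $U\subset\Omega$ be open with $E(U)=1$. If the kernels of the $B_{jk}$ on $U\times U$ are carried by the diagonal, then $G^{2}=G$. If the system is also non-degenerate, it is canonical. $\blacksquare$
\end{proposition}

\section{Classifying the Alternative Commutation Relations}\label{s:class}

Throughout this Section $V$ is not ruled and $E(\Sigma)=0$.

\subsection{Chambers and Reflection Operators}

All the mirrors lie in the zero set of an analytic determinant $\Delta\not\equiv0$. Suppose that distinct mirrors accumulated at a hyperplane, and take a ball in $\Omega$ centred on it. Almost every chord perpendicular to that hyperplane would contain zeros of $\Delta$ accumulating inside the ball, which would force $\Delta\equiv0$. So $\cM$ is locally finite, and it is clearly $W$-invariant.

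We recall what is known (\cite{AB}, Sect.10.1) of a locally finite family of hyperplanes that is invariant under the group generated by its reflections. The group permutes simply transitively the \textit{chambers}, i.e.\ the components of the complement of the hyperplanes. The hyperplanes have finitely many directions. The reflections in the walls of one chamber are Coxeter generators. Every reflection in the group is conjugate to one of them, and its hyperplane belongs to the family.

Let $\Omega_{0}=\Omega\setminus\Sigma$, and let $\cD_{0}$ consist of the vectors of $\cD$ with compact spectral support in $\Omega_{0}$. It is dense, and every $f\in C^{\infty}(\Omega_{0})$ acts on it. This includes the functions $1/\ell_{\alpha}$ and the characteristic functions of the chambers.

By Propositions \ref{pr:match} and \ref{pr:supp}, the kernels $b_{jk}$ on $\Omega_{0}\times\Omega_{0}$ are carried by the graphs $\Gamma_{\alpha}=\{y=\sigma_{\alpha}x\}$, $\alpha\in\cM$. We show in App.\ref{a:trans} that they contain no transverse derivatives:
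\begin{equation}
g\,b=0\ \text{ near }\Gamma_{\alpha},\ \text{ for every smooth $g$ that vanishes on }\Gamma_{\alpha}.\label{radical}
\end{equation}

For $\psi\in\cD_{0}$ supported in a chamber $\cC$, define:
\begin{equation}
K_{\alpha}\psi=E(\sigma_{\alpha}\cC)\sum_{l}B_{ll}\psi,\qquad\Pi_{k}\psi=E(\cC)P_{k}\psi,
\end{equation}
and extend by linearity. These two vectors are supported in $\sigma_{\alpha}(\operatorname{supp}\psi)$ and in $\operatorname{supp}\psi$ respectively, so the projections may be replaced by smooth cutoffs. Thus $K_{\alpha}$ and $\Pi_{k}$ preserve $\cD_{0}$, and they are symmetric. As the chambers $\sigma_{\alpha}\cC$ are distinct, $\sum_{\alpha}\|K_{\alpha}\psi\|^{2}<\infty$.

By (\ref{GB}) and (\ref{rank1}), the kernel of $P_{k}$ off the diagonal is $i(x_{k}-y_{k})b/|x-y|^{2}$. On $\Gamma_{\alpha}$ we have $x-y=2\ell_{\alpha}(x)u_{\alpha}$. Then (\ref{rank1}) and (\ref{radical}) give, on $\cD_{0}$ and with strongly convergent sums:
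\begin{gather}
B_{jk}=\sum_{\alpha}u_{\alpha j}u_{\alpha k}K_{\alpha},\qquad K_{\alpha}f(Q)=f(\sigma_{\alpha}Q)K_{\alpha},\label{BK}\\
P_{k}=\Pi_{k}+\frac i2\sum_{\alpha}\frac{u_{\alpha k}}{\ell_{\alpha}(Q)}K_{\alpha},\qquad i[\Pi_{k},f(Q)]=\partial_{k}f(Q).\label{PK}
\end{gather}
The last identity is proved as (K3), since $b_{jk}=0$ when $x$ and $y$ lie in the same chamber.

\subsection{The Exchange Relations}

Insert (\ref{BK}) and (\ref{PK}) into the admissibility conditions on $P$, read as identities between forms on $\cD_{0}$. The terms that carry a chamber $\cC$ to $w\cC$ must cancel separately for each $w\in W$.

A product of two reflections is never a reflection. For $w=\sigma_{\alpha}$ we get therefore $\{u_{\alpha}\cdot\Pi,K_{\alpha}\}=0$ and $u_{\alpha k}[\Pi_{l},K_{\alpha}]=u_{\alpha l}[\Pi_{k},K_{\alpha}]$, that is:
\begin{equation}
K_{\alpha}(a\cdot\Pi)=(s_{\alpha}a\cdot\Pi)K_{\alpha},\qquad a\in\R^{n}.\label{KPi}
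\end{equation}

For the terms quadratic in the $K$'s we use the vector identity:
\begin{equation}
K_{\beta}\frac{u_{\gamma}}{\ell_{\gamma}(Q)}=\frac{s_{\beta}u_{\alpha}}{\ell_{\alpha}(Q)}K_{\beta},\qquad\gamma=\sigma_{\beta}\alpha,\label{move}
\end{equation}
together with $s_{\beta}u_{\alpha}\cdot u_{\beta}=-u_{\alpha}\cdot u_{\beta}$ and $s_{\beta}u_{\alpha}\wedge u_{\beta}=u_{\alpha}\wedge u_{\beta}$. Setting $J_{\alpha\beta}=K_{\alpha}K_{\beta}-K_{\beta}K_{\sigma_{\beta}\alpha}$, we find for all $\phi,\psi\in\cD_{0}$:
\begin{equation}
\sum_{\sigma_{\alpha}\sigma_{\beta}=w}c_{\alpha\beta}\,\langle\phi,f_{\alpha}(Q)J_{\alpha\beta}\psi\rangle=0,\qquad f_{\alpha}=1/\ell_{\alpha}.\label{poles}
\end{equation}
Here $c_{\alpha\beta}$ is $u_{\beta j}(u_{\alpha}\cdot u_{\beta})$ for Eq.(\ref{ad1}), and $u_{\beta j}(u_{\alpha l}u_{\beta k}-u_{\alpha k}u_{\beta l})$ for Eq.(\ref{ad2}).

It remains to separate the terms of (\ref{poles}). For fixed $w$, each of $\alpha$, $\beta$ and $\sigma_{\beta}\alpha$ determines the other two. The measure $\mu_{\alpha}=\langle\phi,E(\cdot)J_{\alpha\beta}\psi\rangle$ has total variation at most $\|K_{\alpha}\phi\|\|K_{\beta}\psi\|+\|K_{\beta}\phi\|\|K_{\sigma_{\beta}\alpha}\psi\|$, which is summable by the Schwarz inequality. The $\mu_{\alpha}$ are carried by $\operatorname{supp}\phi$, where the $f_{\alpha}$ are uniformly bounded.

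By (\ref{KPi}), $J_{\alpha\beta}(a\cdot\Pi)=(a'\cdot\Pi)J_{\alpha\beta}$, where $a'=s_{\alpha}s_{\beta}a$ depends only on $w$ and $a$. Write (\ref{poles}) for the pairs $(a'\cdot\Pi\,\phi,\psi)$ and $(\phi,a\cdot\Pi\,\psi)$, and subtract. The result is (\ref{poles}) with $a'\cdot\nabla f_{\alpha}$ in place of $f_{\alpha}$. Iterating, and multiplying $\phi$ by test functions, we obtain for every polynomial $q$:
\begin{equation}
\sum_{\alpha}c_{\alpha\beta}\,\ell_{\alpha}^{-1}\,q(u_{\alpha}/\ell_{\alpha})\,\mu_{\alpha}=0.
\end{equation}

Let $\rho_{\alpha}$ be the density of $\mu_{\alpha}$ with respect to $\mu=\sum_{\alpha}|\mu_{\alpha}|$. For $\mu$-almost every $x$, consider the measure on $\R^{n}$ with masses $c_{\alpha\beta}\rho_{\alpha}(x)/\ell_{\alpha}(x)$ at the points $u_{\alpha}/\ell_{\alpha}(x)$. It is finite, has bounded support, and all its moments vanish, so it is zero. These points are distinct, because each determines its hyperplane. Hence $c_{\alpha\beta}\mu_{\alpha}=0$ for each term.

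For unit vectors, $u_{\alpha}\cdot u_{\beta}$ and $u_{\alpha}\wedge u_{\beta}$ cannot both vanish. So one of the choices of $c_{\alpha\beta}$ is non-zero, and $J_{\alpha\beta}=0$. Using (\ref{PK}), (\ref{KPi}) and (\ref{move}) once more, we arrive at:
\begin{equation}
K_{\alpha}K_{\beta}=K_{\beta}K_{\sigma_{\beta}\alpha},\qquad K_{\beta}(a\cdot P)=(s_{\beta}a\cdot P)K_{\beta},\label{exch}
\end{equation}
the second relation being an identity between forms on $\cD_{0}$.

\subsection{Recovering a Finite Reflection Group}

By (\ref{BK}) and (\ref{exch}), the operators $K_{\alpha}^{2}$ commute with the coordinates, the momenta and all the $K_{\beta}$. They play the r\^ole of Casimir operators. We call the system \textit{primary} if they are scalars, $K_{\alpha}^{2}=4\nu_{\alpha}^{2}$ with $\nu_{\alpha}\geq0$.

In that case let $\cM'=\{\alpha:\nu_{\alpha}>0\}$. For $\alpha\in\cM'$ the operator $R_{\alpha}=K_{\alpha}/2\nu_{\alpha}$ extends to a unitary involution. By (\ref{exch}), for $\alpha,\beta\in\cM'$:
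\begin{equation}
\nu_{\sigma_{\beta}\alpha}=\nu_{\alpha},\qquad R_{\beta}R_{\alpha}R_{\beta}=R_{\sigma_{\beta}\alpha}.\label{conj}
\end{equation}
Two distinct parallel members of $\cM'$ would generate infinitely many members with the same $\nu$, against $\sum\nu_{\alpha}^{2}<\infty$. As there are finitely many directions, $\cM'$ is finite. It has then finitely many chambers, so the group $W'$ that it generates is finite.

If $(\sigma_{\alpha}\sigma_{\beta})^{m}=1$, the palindrome $R_{\alpha}R_{\beta}\cdots R_{\alpha}$ with $2m-1$ factors equals $R_{\beta}$, by repeated use of (\ref{conj}). So the Coxeter relations hold and define a unitary representation of $W'$. By (\ref{conj}) again, it sends every $\sigma_{\alpha}$ to $R_{\alpha}$. Finally, $B_{jk}$ is symmetric on $\cD$ and agrees on the dense subspace $\cD_{0}$ with a bounded self-adjoint operator, so it agrees with that operator on all of $\cD$.

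Collecting the results of this Section and of Sect.\ref{s:dunkl}, we obtain our second main result.

\begin{theorem}\label{th:class}
Let $V$ not be ruled, and consider a Wigner system with $E(\Sigma)=0$, for instance an absolutely continuous one.
\begin{enumerate}
\item There are symmetric operators $K_{\alpha}$ on $\cD_{0}$, one for each mirror of $V$, that satisfy (\ref{BK}) and (\ref{exch}). In particular, on $\cD_{0}$:
\[
[Q_{j},P_{k}]=i\Big(\delta_{jk}+\sum_{\alpha\in\cM}u_{\alpha j}u_{\alpha k}K_{\alpha}\Big).
\]
\item If the system is primary, Eq.(\ref{dunkl}) holds on $\cD$ for a finite reflection subgroup $W'\subset W$, a positive $W'$-invariant function $\nu$ on its mirrors, and a unitary representation $\sigma_{\alpha}\mapsto R_{\alpha}$ of $W'$.
\item Every such pair $(W',\nu)$ occurs for some absolutely continuous system. $\blacksquare$
\end{enumerate}
\end{theorem}

\section{Some Examples}\label{s:ex}

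\subsection{One Degree of Freedom}

This is Wigner's original setting. Let $V$ be analytic and non-constant on $\R$. Then $\Sigma$ is the discrete set of equilibria, and $E(\Sigma)=0$ says only that none of them is an eigenvalue of $Q$. Among such systems, \textit{the equations of motion imply $[Q,P]=i$ if and only if $V$ is not even about any point}. The canonical relation is thus forced for $x^{4}+x$ and for the Morse potential.

If $V$ is even about some point, every primary system has $[Q,P]=i(1+2\nu R)$, where $R$ implements the reflection about a single centre of symmetry. This holds even for the pendulum potential $\cos x$ on the line, which has infinitely many centres.

\subsection{Polynomial Potentials}

Consider the polynomials of degree at most $d$ in $n\geq2$ variables, with $d\geq3$. Invariance of a given flat of dimension $k$, $1\leq k\leq n-1$, imposes $(n-k)\binom{k+d-1}{k}$ independent linear conditions on $V$. The flats depend on only $(n-k)(k+1)$ parameters, which is a smaller number. Hence almost every $V$ has no such flat. It has then no mirror, and $\Sigma$ is its set of equilibria. For almost every polynomial, therefore, \textit{every Wigner system that gives zero probability to the classical equilibria is canonical}.

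A non-generic case is the H\'enon--Heiles potential $V=\frac12(x_{1}^{2}+x_{2}^{2})+x_{1}^{2}x_{2}-\frac13x_{2}^{3}$. At $(2,0)$ one finds $F=(-2,-4)$ and $\nabla_{F}F=(18,12)$, so $V$ is not ruled. A mirror must permute the three saddle points, so $W$ is the symmetry group of their triangle. The primary non-canonical relations form exactly four one-parameter families: one for each of the three mirrors, and one for the whole group.

\subsection{Atoms}

Take $N$ electrons around a fixed nucleus of charge $z>0$:
\begin{equation}
V=-\sum_{a}\frac{z}{|x_{a}|}+\sum_{a<b}\frac{1}{|x_{a}-x_{b}|}=\sum_{c}\frac{q_{c}}{r_{c}},\qquad F=\sum_{c}q_{c}\frac{\pi_{c}x}{r_{c}^{3}}.
\end{equation}
Here $x\in\R^{N}\otimes\R^{3}$, $q_{c}\neq0$, $r_{c}=|\pi_{c}x|$ and $\pi_{c}=p_{c}\otimes1$. The $p_{c}$ are the orthogonal projections on the lines of $\R^{N}$ spanned by the vectors $e_{a}$ and $e_{a}-e_{b}$. They generate the full matrix algebra. For $N=1$ every plane through the nucleus is a mirror, so we assume $N\geq2$.

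\textit{There is no mirror.} A mirror reflection permutes the singular subspaces $\ker\pi_{c}$, so it fixes the origin. A subspace meets its mirror image in codimension at most one, while distinct $\ker\pi_{c}$ meet in codimension three. So the reflection preserves each $\ker\pi_{c}$, commutes with each $\pi_{c}$, and has the form $1\otimes s'$. The multiplicity of its eigenvalue $-1$ is then a multiple of $N$, which is impossible. The same proof applies to the planar atom, with $\R^{2}$ in place of $\R^{3}$.

\textit{The invariant flats.} Let $U$ be the open set of those $x\in\Omega$ such that:
\begin{equation}
\pi_{c}F(x)\wedge\pi_{c}x\neq0,\qquad F\cdot\nabla\log(r_{c}/r_{c'})(x)\neq0\qquad\forall c\neq c'.\label{gen}
\end{equation}
None of these analytic expressions vanishes identically. For the first, approach a generic point of $\ker\pi_{c''}$, where $c''\neq c$ and $\pi_{c}\pi_{c''}\neq0$. Then $\pi_{c}F$ diverges in a direction that we can choose at will. The second behaves as $q_{c}r_{c}^{-3}$ near a generic point of $\ker\pi_{c}$. So $U$ has full measure.

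Fix $x\in U$ and restrict the polynomials $r_{c}^{2}$ to $L_{x}$, which contains the line $x+\R F(x)$. By (\ref{gen}), none of them is the square of an affine function, and no two are proportional. Being non-negative quadratics, they are irreducible. Their square roots are therefore linearly independent over the rational functions on $L_{x}$.

For $v\perp\cT_{x}$ we have $v\cdot F=0$ on $L_{x}$ near $x$, and by this independence each term vanishes separately. Hence $\pi_{c}L_{x}\subset\cT_{x}$ for all $c$. In particular $x=\sum_{a}\pi_{a}x\in\cT_{x}$, so $L_{x}=\cT_{x}$ is a linear subspace invariant under all the $\pi_{c}$. Such subspaces have the form $\R^{N}\otimes Y$, and all of them are invariant flats. By minimality:
\begin{equation}
L_{x}=\R^{N}\otimes\operatorname{span}(x_{1},\dots,x_{N}),\qquad x\in U.
\end{equation}
For $N\geq3$ the potential is thus not ruled, and Theorem \ref{th:unique} applies.

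\textit{Two electrons.} Every configuration is planar, so $V$ is ruled. Remove from $U$ the collinear configurations. Let $(x,y)\in U\times U$, $x\neq y$, belong to the support of a kernel of some $B_{jk}$. By Propositions \ref{pr:supp} and \ref{pr:match}, the four-dimensional spaces $L_{x}$ and $L_{y}$ are mirror images. Their intersection has dimension at least three, and this dimension is even, so they coincide. The reflection exchanging $x$ and $y$ restricts then to $L_{x}$. By Proposition \ref{pr:match} and analytic continuation it defines a mirror of the planar atom, and there is none. So Proposition \ref{pr:local} applies, and we have proved:

\begin{proposition}
For an atom with $N\geq3$ electrons, every absolutely continuous Wigner system is canonical. For $N=2$ this holds for the non-degenerate ones. For $N=1$ it fails even for those, as Eq.(\ref{dunkl}) with one mirror and $\nu\neq1/2$ shows. $\blacksquare$
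\end{proposition}

\section{Concluding Remarks}

For commuting coordinates with absolutely continuous spectrum, Wigner's question has been reduced to two geometric properties of the force. The ambiguity he found for the oscillator is due to its parity symmetry: it survives every even analytic perturbation, and it disappears as soon as no centre of symmetry is left.

Three cases are not covered. We have not classified the Wigner systems of ruled potentials, nor decided in general whether a ruled potential without mirrors can have non-degenerate, non-canonical ones. We have not considered non-commuting coordinates, which are known to give further solutions for oscillators \cite{Pa}. Finally, we have not allowed the form of the Hamiltonian to change. Theorem \ref{th:unique} shows that, for a generic polynomial force and within our regularity assumptions, an alternative description in the sense of Ref.\cite{EMM} can alter the commutators of positions and momenta only in one of these last two ways.

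\appendix

\section{Kernels of Operators}\label{a:ker}

Let $A$ be a polynomial in the $P_{k}$ and the $f(Q)$, $f\in\cF$. It has a formal adjoint $A^{\dagger}$ on $\cD$. For $\phi,\psi\in\cD$, the form:
\begin{equation}
(f,g)\mapsto\langle\phi,f(Q)Ag(Q)\psi\rangle=\langle A^{\dagger}\bar f(Q)\phi,g(Q)\psi\rangle,\qquad f,g\in C_{c}^{\infty}(\Omega),
\end{equation}
is continuous in each argument separately for the supremum norm. By the Schwartz kernel theorem (\cite{Ho}, Theorem 5.2.1) it equals $k_{A}(f\otimes g)$ for a unique distribution $k_{A}(x,y)$ on $\Omega\times\Omega$. We use three properties of these kernels.

(K1) The kernel of $f(Q)Ag(Q)$ is $f(x)g(y)k_{A}$, and that of $f(Q)$ is a measure on the diagonal. This is immediate from the definition.

(K2) If $U\subset\Omega$ is open, $E(U)=1$ and all the kernels of $A$ vanish on $U\times U$, then $A=0$. Indeed, $f(Q)Ag(Q)=0$ for $f,g\in C_{c}^{\infty}(U)$. Letting $f\to1$ boundedly on $U$ gives $Ag(Q)=0$. Taking adjoints and letting $g\to1$ gives $A^{\dagger}=0$.

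(K3) If $i[A,Q_{j}]=X_{j}(Q)$ with $X_{j}\in\cF$, then $i[A,f(Q)]=(X\cdot\nabla f)(Q)$ for all $f\in\cF$. To see this, use Taylor's formula and a partition of unity to write $f(y)-f(x)=\sum_{j}(y_{j}-x_{j})f_{j}(x,y)$, with $f_{j}$ smooth and $f_{j}(x,x)=\partial_{j}f(x)$. The kernel of $i[A,f(Q)]$ is then $\sum_{j}f_{j}k_{X_{j}(Q)}$. By (K1) this is the kernel of $(X\cdot\nabla f)(Q)$, and (K2) concludes the proof. $\blacksquare$

\section{Absence of Transverse Derivatives}\label{a:trans}

We prove (\ref{radical}). The functions $\Phi_{X}$ of Eq.(\ref{Phi}) annihilate $b$ and vanish on the $n$-dimensional manifold $\Gamma_{\alpha}$. It is enough to show that, at each point of $\Gamma_{\alpha}\cap(\Omega_{0}\times\Omega_{0})$, their differentials in $y$ have no common kernel. In that case $n$ of their components are local defining functions for $\Gamma_{\alpha}$. Every smooth $g$ vanishing on $\Gamma_{\alpha}$ is locally a combination of these with smooth coefficients, and so annihilates $b$.

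Fix $x\in\Omega_{0}$ and a curve $y(t)$ with $y(0)=\sigma_{\alpha}x$ and $\dot y(0)$ in the common kernel. Let $\sigma_{t}$ be the reflection exchanging $x$ and $y(t)$. The isometries $h_{t}=\sigma_{\alpha}\sigma_{t}$ reduce to the identity at $t=0$. Their derivative there is a Killing field $\kappa$, with $\kappa(x)=s_{\alpha}\dot y(0)$. As every $X\in\cE$ is equivariant under $\sigma_{\alpha}$:
\begin{equation}
s_{\alpha}\Phi_{X}(x,y(t))=X(h_{t}x)-Dh_{t}\,X(x).
\end{equation}
Differentiating at $t=0$, the Lie bracket $[\kappa,X]$ vanishes at $x$ for all $X\in\cE$. Since $\kappa$ is affine:
\begin{align}
[\kappa,D^{m}F(X_{1},\dots,X_{m})]={}&D^{m}[\kappa,F](X_{1},\dots,X_{m})\nonumber\\
&+\sum_{r}D^{m}F(X_{1},\dots,[\kappa,X_{r}],\dots,X_{m}).
\end{align}
By (\ref{trees}), and because $\cT_{x}=\R^{n}$, all the derivatives of $[\kappa,F]$ vanish at $x$. So $[\kappa,F]=0$ on $\Omega$, and the local flow of $\kappa$ preserves $\Sigma$.

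From $\sigma_{\alpha}h_{t}\sigma_{\alpha}=h_{t}^{-1}$ we get $s_{\alpha}\kappa\circ\sigma_{\alpha}=-\kappa$, so that $\kappa$ is normal to $\alpha$ along $\alpha$. If $\kappa$ were non-zero at a point of $\alpha\cap\Omega\subset\Sigma$, its flow would sweep out an open subset of $\Sigma$. This is impossible, as $V$ is not ruled. So $\kappa$ vanishes on a hyperplane and, being a Killing field, vanishes identically. Hence $\dot y(0)=0$. $\blacksquare$

\end{document}
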